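# Stack-sorting preimages and skeletons: a one-lemma proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant's main theorem in *Polyurethane Toggles* concerns compositions of stack-sorting and reversal that begin with a stack-sorting pass. It says that the preimage sets of two permutations with the same skeleton have the same joint distribution of the Zeilberger statistic and all skeletal statistics. We prove the full theorem from the recursive definitions, using one short lemma and no outside results.

## 1. The theorem

A *word* is a finite sequence of distinct positive integers, and $S_n$ is the set of words whose letters are $1,\dots,n$. A *factor* of a word is a block of consecutive entries, possibly empty. When we write a word as $LmR$, the letter $m$ is its largest letter.

West's stack-sorting map $s$ and the reversal map $\operatorname{rev}$ fix the empty word and satisfy

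$$
s(LmR)=s(L)\,s(R)\,m,\qquad \operatorname{rev}(LmR)=\operatorname{rev}(R)\,m\,\operatorname{rev}(L). \tag{1}
$$

The *skeleton* of the empty word is the empty tree. The skeleton of $LmR$ is the unlabelled binary tree whose left and right subtrees are the skeletons of $L$ and $R$. A statistic is *skeletal* if it depends only on the skeleton.

For $\sigma\in S_n$, the *Zeilberger statistic* $\operatorname{zeil}(\sigma)$ is the largest $k$ such that $n,n-1,\dots,n-k+1$ appear in this order in $\sigma$. It is not skeletal.

Statistics are *jointly equidistributed* on two sets if a single bijection between the sets preserves all of them. We write $\operatorname{Av}_n(\tau)$ for the set of words in $S_n$ that *avoid* $\tau$, that is, have no subsequence in the same relative order as $\tau$.

> **Theorem** (Defant [5, Theorem 3.2]). Let $\mathfrak s=\nu_t\circ\cdots\circ\nu_1$, where each $\nu_j$ is $s$ or $\operatorname{rev}$, and $\nu_1=s$. Then $\operatorname{zeil}$ and all skeletal statistics are jointly equidistributed
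>
> **(a)** on $\mathfrak s^{-1}(\pi)$ and $\mathfrak s^{-1}(\pi')$, whenever $\pi,\pi'\in S_n$ have the same skeleton;
>
> **(b)** on $\mathfrak s^{-1}(\operatorname{Av}_n(231))$ and $\mathfrak s^{-1}(\operatorname{Av}_n(132))$.

### Earlier proofs

Bouvel and Guibert [3] used generating trees to prove (b) for $\mathfrak s=s$ and a specific list of statistics. They conjectured an extension to longer compositions. Defant [4] later treated $\mathfrak s=s$ with valid hook configurations.

Albert and Bouvel [1] proved the conjecture. They gave a skeleton-preserving bijection $\mathfrak s^{-1}(\pi)\to\mathfrak s^{-1}(\pi')$ in the case of (a) where $\pi$ avoids $231$ and $\pi'$ avoids $132$, and they also treated $\operatorname{zeil}$. Their bijection relabels the letters. Their proof uses Bousquet-Mélou's description of preimages by canonical trees [2], together with two inductive observations about pairs of letters with no larger letter between them.

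Defant's proof in [5] is the simplest proof of the full theorem that I know. It has four ingredients:

1. A group generated by toggles acts on $S_n$, and its orbits are the skeleton classes. This is proved using the Catalan enumerations of binary trees and of pattern-avoiding permutations.
2. A toggle commutes with $s$ under a suitable hypothesis. This is proved using in-order and postorder traversals.
3. An induction carries one toggle through the composition $\mathfrak s$.
4. An identity from [4, Lemma 3.1] expresses $\operatorname{zeil}$ in terms of $s$ and two auxiliary skeletal statistics.

### What is new

The contribution of this note is the proof. We use the relabelling of Albert and Bouvel, now for an arbitrary pair $\pi,\pi'$ with the same skeleton. The new step is to consider all words whose image is a *factor* of $\pi$, rather than only those whose image equals $\pi$, and to induct on $\pi$.

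The resulting lemma follows directly from (1) and covers $s$ and $\operatorname{rev}$ together. It replaces both ingredients 1 and 2. Compared with [1], it replaces the canonical trees and both observations on pairs of letters.

The identity in ingredient 4 is also unnecessary. We keep only one remark from its proof in [4]: the map $s$ moves the letters counted by $\operatorname{zeil}$ to the end. For (b) we use the classical decomposition of a pattern-avoiding word at its maximum, as in [1]. Both facts are justified below.

## 2. The proof

Let $\lambda$ be a bijection of $\{1,\dots,n\}$. For a word $w$ with letters in this set, let $\lambda w$ be the result of applying $\lambda$ to each letter. Say that $\lambda$ **fits** $w$ if $\lambda w$ and $w$ have the same skeleton. A skeleton records the position of the largest letter, so its definition gives

$$
\lambda \text{ fits } LmR
\iff
\lambda(m) \text{ is the largest letter of } \lambda(LmR), \text{ and } \lambda \text{ fits } L \text{ and } R. \tag{2}
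$$

> **Lemma.** Let $\nu$ be $s$ or $\operatorname{rev}$. If $\lambda$ fits a word $v$ and $\nu(w)$ is a factor of $v$, then $\lambda$ fits $w$ and $\nu(\lambda w)=\lambda\,\nu(w)$.

*Proof.* We induct on the length of $v$. The claim is trivial when $w$ is empty, so we may write $v=AmB$. By (2), $\lambda$ fits $A$ and $B$.

If $w$ does not contain $m$, then $\nu(w)$ is a factor of $A$ or of $B$, and the induction hypothesis applies.

Otherwise $w=LmR$. By (1), $\nu(L)$ and $\nu(R)$ are factors of $\nu(w)$, and hence of $v$. The previous case therefore applies to $L$ and $R$. So $\lambda$ fits both, and

$$\nu(\lambda L)=\lambda\,\nu(L),\qquad \nu(\lambda R)=\lambda\,\nu(R).$$

Also, $\lambda(m)$ is the largest letter of $\lambda v$, and hence of $\lambda w=(\lambda L)\,\lambda(m)\,(\lambda R)$. Now (2) shows that $\lambda$ fits $w$, and (1) shows that $\nu(\lambda w)=\lambda\,\nu(w)$. ∎

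**Proof of (a).** Define $\lambda$ by $\lambda\pi=\pi'$, so that $\lambda$ fits $\pi$. We show that $\sigma\mapsto\lambda\sigma$ is the required bijection.

Let $\sigma\in\mathfrak s^{-1}(\pi)$. Put $\sigma_0=\sigma$ and $\sigma_j=\nu_j(\sigma_{j-1})$, so that $\sigma_t=\pi$. Apply the Lemma with $v=\sigma_j$ and $w=\sigma_{j-1}$, for $j=t,\dots,1$ in turn. It shows that $\lambda$ fits each of $\sigma_0,\dots,\sigma_t$ and that $\nu_j(\lambda\sigma_{j-1})=\lambda\sigma_j$. Thus $\lambda\sigma$ has the same skeleton as $\sigma$, and $\mathfrak s(\lambda\sigma)=\pi'$.

Let $k=\operatorname{zeil}(\sigma)$. Since $n,n-1,\dots,n-k+1$ appear in this order in $\sigma$, applying (1) $k$ times shows that $\sigma_1=s(\sigma)$ ends in $(n-k+1)\cdots(n-1)\,n$. Since $\lambda$ fits $\sigma_1$, removing these last letters one at a time using (2) gives $\lambda(n)=n$, then $\lambda(n-1)=n-1$, and so on down to $n-k+1$. These $k$ letters therefore occupy the same positions in $\lambda\sigma$ as in $\sigma$. Hence $\operatorname{zeil}(\lambda\sigma)\ge\operatorname{zeil}(\sigma)$.

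Exchanging $\pi$ and $\pi'$ replaces $\lambda$ by $\lambda^{-1}$. This gives both the inverse map and the opposite inequality. ∎

**Proof of (b).** In a word $LmR$, an occurrence of $231$ that lies within neither $L$ nor $R$ must begin with a letter of $L$ and end with a smaller letter of $R$. Conversely, any two such letters form a $231$ with $m$. So $LmR$ avoids $231$ exactly when $L$ and $R$ avoid it and every letter of $L$ is smaller than every letter of $R$.

Given the set of letters and the skeleton, which prescribes the length of $L$, this condition determines the letter sets of $L$ and $R$. Recursively, each binary tree with $n$ vertices is the skeleton of exactly one element of $\operatorname{Av}_n(231)$. The same argument, with "larger" in place of "smaller", applies to $\operatorname{Av}_n(132)$.

Pair the elements of the two classes by skeleton, and take the disjoint union of the bijections from (a). ∎

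**Example.** The words $\pi=142356$ and $\pi'=341256$ have the same skeleton. Here $\lambda$ sends $1,2,3$ to $3,1,2$ and fixes $4,5,6$. It carries $146253\in s^{-1}(\pi)$ to $346152\in s^{-1}(\pi')$. These two words have the same skeleton, and both have $\operatorname{zeil}=2$.

## 3. Further remarks

Nothing in this section is needed for the Theorem.

**Other operators.** Let $\mathcal F$ be a family of maps on words, each fixing the empty word. Suppose that for each $\nu\in\mathcal F$ there are $\nu',\nu''\in\mathcal F$ such that $\nu(LmR)$ is always the concatenation of $\nu'(L)$, $\nu''(R)$ and $m$, in an order depending only on $\nu$.

The Lemma holds for every such $\nu$. Run its induction for all members of $\mathcal F$ at once, with $\nu'$ applied to $L$ and $\nu''$ to $R$. The Theorem therefore holds whenever $\nu_1=s$ and $\nu_2,\dots,\nu_t\in\mathcal F$. For example, $\mathcal F$ may consist of $s$, $\operatorname{rev}$, the identity, and the bubble-sort pass $b(LmR)=b(L)\,R\,m$.

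**Arbitrary plane trees.** The same induction gives [5, Theorem 3.4]: if $\pi,\pi'\in S_n$ have the same skeleton, then there is a shape-preserving bijection between the decreasing plane trees with postorder $\pi$ and those with postorder $\pi'$. Here *decreasing* means that each child has a smaller label than its parent. The *postorder* lists the postorders of the root's subtrees from left to right, followed by the root's label.

We claim that if $\lambda$ fits $v=AmB$ and the postorder of a decreasing tree $T$ is a factor of $v$, then the relabelled tree $\lambda T$ is decreasing. If $T$ does not contain $m$, apply induction to $A$ or $B$; the empty tree is trivial. Otherwise $m$ labels the root, the previous case applies to each subtree of the root, and $\lambda(m)$ is the largest label of $\lambda T$. This proves the claim. Postorder commutes with relabelling, so when $\lambda\pi=\pi'$, the maps $T\mapsto\lambda T$ and $T\mapsto\lambda^{-1}T$ are the required inverse bijections.

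**The toggle orbits.** The toggle $p_i$ of [5] exchanges the letters $i$ and $i+1$ when a larger letter lies between them, and otherwise does nothing. Label the skeleton of $\pi$ by placing $m$ at the root of the tree of $LmR$, recursively. Then $p_i$ moves $\pi$ exactly when $i$ is not a descendant of $i+1$. In that case the exchange keeps the tree decreasing, so toggles preserve skeletons.

The converse is the standard argument for linear extensions. If $\lambda\ne\mathrm{id}$ fits $\pi$, choose $i$ with $\lambda(i)>\lambda(i+1)$. By (2), $i$ is not a descendant of $i+1$. The relabelling from $p_i(\pi)$ to $\lambda\pi$ is then $\lambda\circ(i\ \ i{+}1)$, which has one inversion fewer than $\lambda$. Repeating this step connects $\pi$ to $\lambda\pi$ by toggles. Together with the proof of (b) and the Catalan count of binary trees, this recovers the orbit theorem [5, Theorem 3.1].

## References

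Theorem and lemma numbers refer to the arXiv versions.

[1] M. Albert and M. Bouvel, *Operators of equivalent sorting power and related Wilf-equivalences*, Electron. J. Combin. 21(4) (2014), P4.11. arXiv:1402.2034.

[2] M. Bousquet-Mélou, *Sorted and/or sortable permutations*, Discrete Math. 225 (2000), 25–50.

[3] M. Bouvel and O. Guibert, *Refined enumeration of permutations sorted with two stacks and a $D_8$-symmetry*, Ann. Comb. 18 (2014), 199–232.

[4] C. Defant, *Fertility, strong fertility, and postorder Wilf equivalence*, Australas. J. Combin. 76 (2020). arXiv:1904.03115.

[5] C. Defant, *Polyurethane toggles*, Electron. J. Combin. 27(2) (2020), P2.46. arXiv:1904.06283.
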